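# Disclosure Risk and Degrees of Freedom of Replicate Weights: The Exact Trade-off

Claude

*Autonomous unpublished manuscript*

**Abstract.** Public-use survey files often suppress the identifiers of primary sampling units (PSUs) and supply replicate weights instead, but the weights can reveal the PSUs. Known remedies lose degrees of freedom or bias the variance estimates, and it has not been known whether a loss is unavoidable. We show that it is, for every release computed without reference to the study variable, and we find its exact size in a two-stage random-effects model with $b$ PSUs per stratum. Suppose that the release multiplies an intruder's chance of guessing a respondent's PSU by at most $\kappa\ge b$. Then a nearly unbiased replicate variance estimator has asymptotically at most $(1-1/b)\kappa$ degrees of freedom, and bootstrap weights on combined strata attain this bound. With a fixed number of PSUs, the bound extends to all asymptotically unbiased estimators when the design effect $D$ is at most 2. For $D>2$ it is multiplied by $D^2/\{4(D-1)\}$, and partial disclosure can improve on combining strata. Under $\varepsilon$-differential privacy we obtain the sharp bound for $D\le5$, which equals $(27/256)(1-1/b)(e^\varepsilon-1)$ at $D=1$.

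*Keywords:* Bootstrap weights; Combined strata; Design effect; Differential privacy; Maximal leakage.

## 1. INTRODUCTION

Variance estimation from a multi-stage survey requires knowing which respondents belong to the same PSU. Because PSUs are usually small geographic areas, this information also helps an intruder to identify respondents. Agencies therefore often withhold the identifiers and publish replicate weights. Standard replicate weights, however, rescale all members of a PSU by the same factor, so the PSUs can be read from them.

Several remedies have been studied. Yung (1997) averaged bootstrap weights. Lu, Brick and Sitter (2006) gave algorithms for combining strata, which coarsens the information at the cost of degrees of freedom. Lu and Sitter (2008) demonstrated that clustering algorithms recover the PSUs from replicate weights even after random perturbation, and they proposed swapping respondents between PSUs. Park (2008) examined the bias that such masking causes. In a setting where responses are also protected, Hu, Savitsky and Williams (2022) listed the trade-off between the precision of variance estimates and the privacy budget as an open challenge. These works analyze particular constructions. They leave open whether some other set of weights could conceal the PSUs without loss of precision. To our knowledge, no bound covering all constructions has been proved.

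In this paper, we settle this question for releases that do not use the study variable, as is the case for weights meant to serve every variable. We bound the attainable degrees of freedom over all such releases and construct bootstrap weights that attain the bounds. The release may depend on all the identifiers jointly, so swapping, correlated noise and centrally private mechanisms are covered.

The closest theory concerns local channels, which process each record separately. Acharya, Canonne and Tyagi (2020) and Acharya et al. (2021) derived testing rates from norms of an information matrix of the channel, and Barnes, Chen and Özgür (2020) bounded Fisher information under local privacy. Those bounds do not apply to a joint release. We show that every release is asymptotically dominated by a Gaussian experiment governed by an analogous matrix. The proof uses the pinning lemma of Montanari (2008) and Raghavendra and Tan (2012).

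Section 2 gives the model and the measures of disclosure. Section 3 constructs the masked bootstrap weights. Section 4 gives finite-sample bounds for any number of PSUs. Section 5 treats arbitrary estimators, and Section 6 treats differential privacy. Section 7 discusses the scope of the results. All proofs are in the Supplementary Material.

## 2. BASIC SETUP

Consider $L$ strata with $b\ge2$ sampled PSUs each, and let $H=Lb$. There are $n$ equally weighted respondents, and $m=n/H$. Their PSU labels $c=(c_1,\ldots,c_n)$ are independent and uniform on $\{1,\ldots,H\}$, and $n_h$ denotes the number of respondents in PSU $h$. Let $P$ be the $H\times H$ orthogonal projection that subtracts stratum averages. The study variable is

$$
y_i=\mu+\sigma(m^{-1/2}\alpha_{c_i}+e_i),\qquad \alpha=\theta+\alpha^\circ,\quad \alpha^\circ\sim N(0,\tau P),\quad e\sim N(0,I_n). \tag{1}
$$

Here $c$, $\alpha^\circ$ and $e$ are independent, $\tau\ge0$, and $\theta$ is an unknown vector that is constant within strata.

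Model (1) is the usual model with independent PSU effects of variance $\tau$, written conditionally on their stratum averages. Without that conditioning, $nV(\bar y)\to\sigma^2D$ as $m\to\infty$, where $D=1+\tau$ is the design effect. The user wants to estimate $\sigma^2D/n$.

A *release* is a random object $Z$ with density $q(z\mid c)$ that is independent of $(\alpha^\circ,e)$ given $c$. It contains all the design information in the file, such as any number of replicate weights. The user sees $(Z,y)$ and knows $q$. The *leakage* of the release is

$$
\kappa=\max_i\,\max_{c_{-i}}\int\max_h q(z\mid c_{-i},c_i=h)\,dz, \tag{2}
$$

where $c_{-i}$ denotes the labels other than $c_i$. It is the largest factor by which $Z$ can raise the probability of guessing $c_i$, even for an intruder who knows all the other labels (Alvim et al. 2012). Its logarithm is the maximal leakage of Issa, Wagner and Kamath (2020).

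The release is *$\varepsilon$-private* if $q(z\mid c)\le e^\varepsilon q(z\mid c')$ whenever $c$ and $c'$ differ in one coordinate. This is differential privacy (Dwork et al. 2006) for the labels.

We measure the precision of a variance estimator $v=v(Z,y)$ by its Satterthwaite degrees of freedom,

$$
\nu_n(D)=2D^2/V(nv).
$$

Unless stated otherwise, moments are computed at $\mu=0$, $\theta=0$ and $\sigma=1$. A bound proved at this point also restricts estimators that must work for all parameter values. Our bounds involve the increasing concave function

$$
\phi(\kappa)=\min\{(1-1/b)\kappa,\ \kappa-1\},
$$

which equals $(1-1/b)\kappa$ for $\kappa\ge b$.

## 3. MASKED BOOTSTRAP WEIGHTS

Partition the PSUs into $K$ *variance units* of equal size. Partition these units into $G$ *variance strata*, each containing $B=K/G\ge2$ units. We require that each stratum lie within one variance stratum and be spread evenly over its units. This is possible in two cases, in which we call $K$ *admissible*:

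- $K=Gb$, where $G$ divides $L$;
- $G=1$, and $K\ge2$ divides $b$.

In both cases $f=K-G$ equals $\phi(K)$.

The agency assigns masked labels $z_i$ independently across respondents, by one of the following rules. Each rule has a labelled fraction $p$ and an attenuation $\lambda$.

**Example 1** (Combined strata). Let $z_i$ be the variance unit that contains $c_i$. Then $\kappa=K$, and we set $p=\lambda=1$.

**Example 2** (Partial disclosure). Let $z_i$ be that unit with probability $\lambda$, and leave it blank otherwise. Then $\kappa=1+(K-1)\lambda$, and we set $p=\lambda$.

**Example 3** (Randomized response; Warner 1965). Let $z_i$ be that unit with probability $a\in(0,1)$, and a uniformly drawn unit otherwise. The release is $\varepsilon$-private with $e^\varepsilon-1=Ka/(1-a)$. We set $p=1$ and $\lambda=a^2$.

We apply the rescaled bootstrap of Rao, Wu and Yue (1992) to the masked labels. As in Kim, Rao and Wang (2019), the rescaling factors are chosen so that their first two moments reproduce a design-based variance estimator.

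*Step 1.* In each variance stratum, draw $B-1$ units with replacement. If unit $k$ is drawn $m_k^*$ times, set $r_k^*=Bm_k^*/(B-1)$.

*Step 2.* Multiply the weight of respondent $i$ by $r^*_{z_i}$. Leave it unchanged if $z_i$ is blank.

*Step 3.* Repeat Steps 1 and 2 independently for each replicate.

The weights use $c$ only through the masked labels, so any number of replicates can be published without further leakage.

Let $x_k=n^{-1}\sum_{z_i=k}(y_i-\bar y)$, and let $P_K$ subtract averages within variance strata. By the multinomial covariance formula, the bootstrap variance of the linearized mean is $v^*=(K/f)\|P_Kx\|^2$. With $\hat\sigma^2$ the sample variance, define

$$
v=\frac{\hat\sigma^2}{n}+\frac1\lambda\left(\frac{v^*}{p}-\frac{\hat\sigma^2}{n}\right). \tag{3}
$$

In Example 1, this is the ordinary bootstrap variance $v^*$.

**Theorem 1.** *Fix $K$, $G$ and $\lambda>0$, and let $m\to\infty$, with $H$ fixed or growing. In Examples 1–3, for all $\mu$ and $\sigma$ and uniformly bounded entries of $\theta$,*

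$$
\frac{nv}{\sigma^2}\longrightarrow 1+\frac1\lambda\left\{(1+\lambda\tau)\frac{\chi^2_f}{f}-1\right\}
$$

*in distribution and in all moments. Hence $E(nv)\to\sigma^2D$ and*

$$
\nu_n(D)\longrightarrow \frac{f\lambda^2D^2}{(1+\lambda\tau)^2}. \tag{4}
$$

## 4. FINITE-SAMPLE BOUNDS

A *replicate variance estimator* is a nonnegative combination of squared deviations of replicate means. It has the form $v=y^{\mathsf T}Ay/n$, where $A=A(Z)$ is nonnegative definite. The jackknife, balanced repeated replication and the bootstrap all have this form, with or without perturbation or swapping. For such an estimator, $E(nv)=u_0+\tau u_1$ for constants $u_0$ and $u_1$, and unbiasedness means $u_0=u_1=1$.

Let $M=E(\max_h n_h)$. The maximal form of Bernstein's inequality (Boucheron, Lugosi and Massart 2013, Chapter 2) gives

$$
M\le m+(2m\log H)^{1/2}+(\log H)/3 .
$$

**Theorem 2.** *Consider any release with leakage at most $\kappa$.*

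*(a) Let $v$ be a replicate variance estimator with $|u_0-1|\le\beta$ and $|u_1-1|\le\beta$, where $3\beta+2/m<1$. Then, for every $D\ge1$,*

$$
\nu_n(D)\le\phi(\kappa)\,\frac{M}{m}\,(1-3\beta-2/m)^{-2}.
$$

*(b) Let $m>1$, and let $v$ be any estimator with $E(nv)=\sigma^2D$ for all $\sigma$ and $\tau$. Then*

$$
\nu_n(1)\le\phi(\kappa)\,\frac Mm\,(1-1/m)^{-2}.
$$

When $m/\log H\to\infty$ and $\beta\to0$, both bounds tend to $\phi(\kappa)$. By Theorem 1, Example 1 attains this value for every admissible $\kappa=K$ and every $D$. Thus no perturbation or swapping scheme improves on combining strata among asymptotically unbiased replicate variance estimators. With two PSUs per stratum, each degree of freedom costs two units of leakage.

## 5. ARBITRARY ESTIMATORS

Estimator (3) is not a replicate variance estimator when $\lambda<1$, and it can exceed the bound in Theorem 2(a). We now allow all estimators. In this section and the next, $H$ is fixed, $n\to\infty$, and the release may vary arbitrarily with $n$.

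Choose any integers $s_n\to\infty$ with $s_n/n\to0$. Consider a weak intruder who sees $Z$ and the labels of $s_n$ respondents drawn at random with replacement. This intruder must name the PSU of one further independently drawn respondent. Let $\gamma_n/H$ be the best probability of success, and put $\gamma=\limsup\gamma_n$.

The target is among the known respondents with probability at most $s_n/n$. Hence $\gamma\le\kappa$ if all the releases have leakage at most $\kappa$.

**Theorem 3.** *For every sequence of releases, there are integers $t_n<s_n$ with the following property. Let $\mathcal F$ consist of $Z$ and the indices and labels of $t_n$ randomly drawn respondents. Let $\Pi$ be the $n\times H$ matrix whose $i$th row $\pi_i^{\mathsf T}$ is the conditional distribution of $c_i$ given $\mathcal F$. For every $\tau\ge0$, the total variation distance between the law of $(\mathcal F,y)$ and the law under which $\mathcal F$ has the same distribution and*

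$$
y\mid\mathcal F\sim N\!\left(0,\ I_n+\tau m^{-1}\Pi P\Pi^{\mathsf T}\right) \tag{5}
$$

*tends to zero.*

Model (5) amounts to observing independent $N(0,1+\tau\lambda_j)$ variables, where the $\lambda_j$ are the eigenvalues of

$$
\Lambda=m^{-1}\sum_{i=1}^nP\pi_i\pi_i^{\mathsf T}P .
$$

Confidentiality restricts this spectrum, and so it restricts the information about $D$.

Call a sequence of estimators *regular at $D$* if, for some $\delta_0>0$ and every design effect $D'\in[D,D+\delta_0]$, we have $E(nv)\to D'$ and $E\{(nv)^2\}=O(1)$.

**Theorem 4.** *For every sequence of releases and every estimator regular at $D$,*

$$
\limsup_n\nu_n(D)\le\phi(\gamma)\,g_1(D),\qquad
g_1(D)=\begin{cases}1,&1\le D\le2,\\[2pt] \dfrac{D^2}{4(D-1)},&D>2.\end{cases}
$$

*In particular, the bound $\phi(\kappa)g_1(D)$ holds under leakage at most $\kappa$.*

For $D\le2$, Example 1 attains the bound at every admissible $\kappa$, so combining strata is optimal among all releases and all regular estimators.

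For $D>2$, take $\lambda=1/\tau$ in Example 2. Then (4) equals $f\lambda g_1(D)$. This is exactly $\phi(\kappa)g_1(D)$ when $K$ divides $b$, and it exceeds $\{\phi(\kappa)-1\}g_1(D)$ when $K=Gb$. For large $\kappa$, disclosing finer units for a random subsample therefore improves on Example 1 by a factor approaching $g_1(D)$.

The bound uses only the weak intruder, while the constructions protect against an intruder who knows every other label. Any release that supports $\nu$ degrees of freedom at some $D\le2$ allows the weak intruder a gain $\gamma\ge\nu b/(b-1)$. In this sense an attack of the kind found by Lu and Sitter (2008) exists against every useful release.

## 6. DIFFERENTIAL PRIVACY

An $\varepsilon$-private release has leakage at most $e^\varepsilon$, but the resulting bound is not sharp. Define

$$
w(\lambda)=\frac{\lambda}{(1+\tau\lambda)^2},\qquad
\psi(x)=\max_{0\le\lambda\le x}w(\lambda),\qquad
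g_2(D)=D^2\max_{1/2\le a\le1}a(1-a)\psi(a^2).
$$

**Theorem 5.** *For every sequence of $\varepsilon$-private releases and every estimator regular at $D$,*

$$
\limsup_n\nu_n(D)\le(1-1/b)(e^\varepsilon-1)\,g_2(D).
$$

*For $1\le D\le5$,*

$$
g_2(D)=D^2\max_{1/2\le a\le1}\frac{a^3(1-a)}{(1+\tau a^2)^2}. \tag{6}
$$

*Let $a_D$ attain the maximum in (6). For every admissible $K=Gb$, Example 3 with $a=a_D$ attains the bound exactly at its privacy level $e^\varepsilon-1=Ka_D/(1-a_D)$.*

We have $g_2(1)=27/256$, with $a_1=3/4$, and $g_2(5)=25/64$, with $a_5=1/2$. With two PSUs per stratum and $D=1$, the choice $\varepsilon=1$ allows less than one tenth of a degree of freedom. Fifteen degrees of freedom require $\varepsilon>5.6$.

The next result removes the requirement of unbiasedness.

**Corollary 1.** *Let $1\le D_1<D_2$. Let $\bar\nu$ be the maximum over $[D_1,D_2]$ of the bound in Theorem 4, or of the bound in Theorem 5 if the releases are $\varepsilon$-private. Every sequence of positive estimators satisfies*

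$$
\liminf_n\ \sup_{D_1\le D\le D_2}E\left\{\log^2\frac{nv}{D}\right\}\ge\left\{\frac{\bar\nu}2+\frac{4\pi^2}{\log^2(D_2/D_1)}\right\}^{-1}.
$$

For large $\bar\nu$, the right side is asymptotic to $2/\bar\nu$, which is the mean squared logarithmic error of $\chi^2_{\bar\nu}/\bar\nu$ to first order.

## 7. CONCLUDING REMARKS

Replicate weights built from the design alone cannot both conceal the PSUs and give precise variance estimates. For ordinary replicate estimators, combining strata gives the best possible exchange. Other methods help only if the estimator is also changed and the design effect exceeds 2.

The impossibility bounds apply to any class of populations that contains model (1). Their attainment is proved in that model, which has equal weights and equal expected PSU sizes. The restriction that $Z$ not use $y$ cannot be dropped, since an agency that knows $y$ can publish its variance estimate. We protect the labels and not the responses.

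Three refinements are not settled here. Theorems 3–5 assume a fixed number of PSUs, although Theorem 2 does not. For $D>2$ and $K=Gb$, the construction falls short of Theorem 4 by less than one unit of $\phi(\kappa)$. We also do not claim that Theorem 5 is sharp for $D>5$.

## SUPPLEMENTARY MATERIAL

We write $\|\cdot\|_F$ for the Frobenius norm and $\preceq$ for the nonnegative definite order. Let $C$ be the $n\times H$ incidence matrix of $c$, and put $\Gamma=m^{-1}CPC^{\mathsf T}$. At $\mu=0$, $\theta=0$ and $\sigma=1$,

$$
y\mid(c,Z)\sim N(0,I_n+\tau\Gamma).
$$

Every diagonal entry of $\Gamma$ equals $d=(1-1/b)/m$. Put $\bar\Gamma=E(\Gamma\mid Z)$ and $\bar\Gamma^\circ=\bar\Gamma-dI_n$.

### S1. PRELIMINARY LEMMAS

**Lemma S1.** *If $x\in\mathbb R^H$ has nonnegative entries, then $\|Px\|^2\le(1-1/b)\|x\|^2$. If $\pi$ is a probability vector, then $H\|P\pi\|^2\le\phi(H\max_h\pi_h)$.*

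*Proof.* Each stratum contributes $\sum x_h^2-(\sum x_h)^2/b$ to $\|Px\|^2$, and $(\sum x_h)^2\ge\sum x_h^2$. This gives the first claim. Since $P$ annihilates constant vectors, $\|P\pi\|^2\le\|\pi\|^2-1/H$. Combining these two bounds with $\|\pi\|^2\le\max_h\pi_h$ gives the second claim. ∎

**Lemma S2.** *Under leakage at most $\kappa$, $E\|\bar\Gamma^\circ\|_F^2\le\phi(\kappa)M/m$.*

*Proof.* Fix $j$, and let $\pi$ be the conditional distribution of $c_j$ given $(Z,c_{-j})$. Bayes' formula and (2) give $E(H\max_h\pi_h\mid c_{-j})\le\kappa$. By Lemma S1 and the concavity of $\phi$,

$$
E(\|P\pi\|^2\mid c_{-j})\le\phi(\kappa)/H .
$$

For $i\ne j$, we have $E(\Gamma_{ij}\mid Z,c_{-j})=(P\pi)_{c_i}/m$. Let $n_h^{-}\le n_h$ count the respondents other than $j$ in PSU $h$. Jensen's inequality gives

$$
\sum_{i\ne j}E\bar\Gamma_{ij}^2\le m^{-2}E\Big\{\max_h n_h^-\,\|P\pi\|^2\Big\}\le\frac{M\phi(\kappa)}{m^2H}.
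$$

Summing over the $n=mH$ values of $j$ completes the proof. ∎

### S2. PROOF OF THEOREM 1

By equivariance, take $\mu=0$ and $\sigma=1$. Let $\xi_i\in\mathbb R^K$ be the indicator vector of $z_i$, with $\xi_i=0$ for a blank. Put $U=(nK/p)^{1/2}x$. Then $nv^*/p=\|P_KU\|^2/f$, and

$$
U=\Big(\frac K{np}\Big)^{1/2}\Big\{\sum_i\xi_ie_i+m^{-1/2}\sum_i\xi_i\alpha_{c_i}-\bar y\sum_i\xi_i\Big\}. \tag{S.1}
$$

We treat the three terms in turn. Below, $r\ge2$ is arbitrary.

Given the masked labels, the first term is centered normal with diagonal covariance entries $K\#\{i:z_i=k\}/(np)$. These tend to 1 in $L^r$. This term is independent of $\alpha$.

For the second term, let $\mathcal E$ be the $H\times K$ incidence matrix of PSUs in variance units, and put $\zeta=(K/H)^{1/2}\mathcal E^{\mathsf T}\alpha$. In each example, direct calculation shows that the conditional mean of this term given $\alpha$ is $\lambda^{1/2}\zeta$ plus a constant vector. Given $\alpha$, the summands are independent, and the moments of $\alpha_{c_i}$ are bounded. By the Marcinkiewicz–Zygmund inequality, the term differs from its conditional mean by $O(m^{-1/2})$ in $L^r$.

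Each stratum is spread evenly over the units of its variance stratum, so $P\mathcal EP_K=\mathcal EP_K$. Also, $\mathcal E^{\mathsf T}\mathcal E=(H/K)I_K$. Therefore $P_K\zeta\sim N(0,\tau P_K)$ for every $\theta$.

For the third term, the vectors $P_K\xi_i$ are independent, bounded and centered. Thus $n^{-1/2}P_K\sum_i\xi_i$ is bounded in every $L^r$. Since $\bar y\to0$ in every $L^r$, this term is negligible after multiplication by $P_K$.

It follows that $P_KU\to N\{0,(1+\lambda\tau)P_K\}$ in distribution, with all moments bounded. Moreover, $\hat\sigma^2\to1$ in every $L^r$, and $P_K$ has rank $f$. Substitution in (3) gives the stated limit. Its mean is $1+\tau$ and its variance is $2(1+\lambda\tau)^2/(f\lambda^2)$, which gives (4). ∎

### S3. PROOF OF THEOREM 2

(a) Here $u_0=E\operatorname{tr}A$ and $u_1=E\operatorname{tr}(A\bar\Gamma)$. Put $\Sigma=I_n+\tau\Gamma$ and $\bar\Sigma=I_n+\tau\bar\Gamma$. The variance formula for Gaussian quadratic forms and Jensen's inequality give

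$$
V(nv)\ge2E\|A^{1/2}\Sigma A^{1/2}\|_F^2\ge2E\|A^{1/2}\bar\Sigma A^{1/2}\|_F^2=2E\|\bar\Sigma^{1/2}A\bar\Sigma^{1/2}\|_F^2 .
$$

The matrices $\bar\Sigma$ and $\bar\Gamma^\circ$ commute. By the Cauchy–Schwarz inequality,

$$
\{E\operatorname{tr}(A\bar\Sigma\bar\Gamma^\circ)\}^2\le\tfrac12V(nv)\,E\|\bar\Gamma^\circ\|_F^2. \tag{S.2}
$$

Since $A\succeq0$ and $\bar\Gamma^2\succeq2\bar\Gamma-I_n$,

$$
E\operatorname{tr}(A\bar\Sigma\bar\Gamma^\circ)\ge u_1-du_0+\tau(2u_1-u_0-du_1)\ge D(1-3\beta-2/m).
$$

Combining this with (S.2) and Lemma S2 proves (a).

(b) We may assume that $V(nv)<\infty$ at $\tau=0$. Consider the path $\sigma_\tau^2=(1+\tau d)^{-1}$. Along it, the covariance of $y$ given $(c,Z)$ is $I_n+\tau\sigma_\tau^2(\Gamma-dI_n)$.

The likelihood ratio of $(Z,y)$ against $\tau=0$ is an average of finitely many Gaussian likelihood ratios. For small $\tau$, their difference quotients are dominated by a constant multiple of $(1+\|y\|^2)\exp(\|y\|^2/8)$, which is square integrable at $\tau=0$. The likelihood ratio therefore has the $L^2$ derivative $S=y^{\mathsf T}\bar\Gamma^\circ y/2$ at zero. It satisfies $ES=0$ and $ES^2=E\|\bar\Gamma^\circ\|_F^2/2$.

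Along the path, $E(nv)=(1+\tau)/(1+\tau d)$, whose derivative at zero is $1-d$. Hence

$$
(1-d)^2=\operatorname{cov}(nv,S)^2\le V(nv)\,ES^2 .
$$

Lemma S2 and $d\le1/m$ prove (b). ∎

### S4. PROOF OF THEOREM 3

We first reproduce the pinning argument of Montanari (2008) and Raghavendra and Tan (2012). Let $i_1,i_2,\ldots$ be independent uniform indices, independent of all other variables. Let $\mathcal F_t$ consist of $Z$ and the pairs $(i_l,c_{i_l})$ for $l\le t$. Let $\mathcal H_t$ be the average over $i$ of the conditional entropy of $c_i$ given $\mathcal F_t$. Then $0\le\mathcal H_t\le\log H$, and

$$
\mathcal H_t-\mathcal H_{t+1}=n^{-2}\sum_{i,j}I(c_i;c_j\mid\mathcal F_t),
$$

where $I$ denotes mutual information. For some $t=t_n<s_n$, this difference is at most $(\log H)/s_n$. Take $\mathcal F=\mathcal F_t$.

Let $\pi_{ij}$ be the conditional distribution of $(c_i,c_j)$ given $\mathcal F$. The inequalities of Pinsker and Jensen give

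$$
n^{-2}\sum_{i,j}E\|\pi_{ij}-\pi_i\otimes\pi_j\|_1\le\delta_n:=(2\log H/s_n)^{1/2}\longrightarrow0. \tag{S.3}
$$

Now fix $\alpha\in\mathbb R^H$. Put $X=m^{-1/2}C\alpha$ and $\bar X=E(X\mid\mathcal F)=m^{-1/2}\Pi\alpha$. Let $E_0$ refer to the law under which $y\sim N(0,I_n)$ is independent of $(c,\mathcal F)$. Relative to this law, the density of $(\mathcal F,y)$ given $\alpha$ is

$$
\ell=E_0\{\exp(X^{\mathsf T}y-\|X\|^2/2)\mid\mathcal F,y\}.
$$

The law under which $y\mid\mathcal F\sim N(\bar X,I_n)$ has density $\tilde\ell=\exp(\bar X^{\mathsf T}y-\|\bar X\|^2/2)$.

Let $X'$ be a conditionally independent copy of $X$ given $\mathcal F$, and put $Q=X^{\mathsf T}X'$. Then $E(Q\mid\mathcal F)=\|\bar X\|^2$. Gaussian integration gives

$$
E_0(\ell^2\mid\mathcal F)=E(e^Q\mid\mathcal F),\qquad E_0(\tilde\ell^2\mid\mathcal F)=e^{\|\bar X\|^2},
$$

$$
E_0(\ell\tilde\ell\mid\mathcal F)=E(e^{X^{\mathsf T}\bar X}\mid\mathcal F)\ge e^{\|\bar X\|^2}.
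$$

Since $|Q|\le H\|\alpha\|_\infty^2$, Taylor's theorem yields

$$
E_0(\ell-\tilde\ell)^2\le E\{e^Q-e^{E(Q\mid\mathcal F)}\}\le\tfrac12e^{H\|\alpha\|_\infty^2}\,E\{V(Q\mid\mathcal F)\}. \tag{S.4}
$$

Furthermore,

$$
V(Q\mid\mathcal F)=m^{-2}\sum_{i,j}\Big[\{E(\alpha_{c_i}\alpha_{c_j}\mid\mathcal F)\}^2-(\pi_i^{\mathsf T}\alpha)^2(\pi_j^{\mathsf T}\alpha)^2\Big].
$$

Each summand is at most $2\|\alpha\|_\infty^4\|\pi_{ij}-\pi_i\otimes\pi_j\|_1$. By (S.3), the expected conditional variance is at most $2H^2\|\alpha\|_\infty^4\delta_n$.

Thus (S.4) tends to zero, and so does the total variation distance between the two laws, for each $\alpha$. Integrate over $\alpha\sim N(0,\tau P)$ and apply dominated convergence. The second law becomes (5), which proves the theorem. ∎

### S5. PROOF OF THEOREM 4

Put $\eta=\max_hE(n_h\mid\mathcal F)/m-1$. Then $0\le\eta\le H-1$ and $E\eta\le M/m-1\to0$. Since $\pi_i\pi_i^{\mathsf T}\preceq\operatorname{diag}(\pi_i)$,

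$$
0\le\lambda_j\le1+\eta\le H,\qquad \operatorname{tr}\Lambda\le H. \tag{S.5}
$$

Define

$$
J_n(D)=D^2E\sum_j\lambda_jw(\lambda_j).
$$

The Fisher information for $\log D$ in model (5) is $J_n(D)/2$.

**Lemma S3.** *If $v$ is regular at $D$, then $\limsup\nu_n(D)\le J:=\limsup J_n(D)$.*

*Proof.* Let $V_0=\liminf V(nv)$ at $D$, and pass to a subsequence along which this limit is attained. Fix a small $\delta\in(0,\delta_0]$. In model (5), the chi-squared divergence of the law at $\tau+\delta$ from the law at $\tau$ is

$$
\chi_n^2=E\prod_j\Big\{1-\frac{\delta^2\lambda_j^2}{(1+\tau\lambda_j)^2}\Big\}^{-1/2}-1\le\frac{\delta^2J_n(D)}{2D^2}+C_H\delta^4,
$$

where (S.5) was used and $C_H$ depends only on $H$.

Let $T$ be $nv$ truncated to $[-N,N]$. Truncation does not increase the variance. By regularity, it changes the mean at either parameter value by $O(1/N)$, uniformly in $n$. Since $T$ is bounded, Theorem 3 shows that its first two moments under (1) and under (5) differ by $o(1)$.

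The inequality of Chapman and Robbins (1951) states that the squared difference of two means of $T$ is at most its variance under the reference law times the chi-squared divergence. Apply it in model (5), let $n\to\infty$, and then let $N\to\infty$. This gives

$$
\delta^2\le V_0\{\delta^2J/(2D^2)+C_H\delta^4\}.
$$

Dividing by $\delta^2$ and letting $\delta\downarrow0$ gives $2D^2/V_0\le J$. ∎

The function $w$ is increasing and concave on $[0,1/\tau]$, with $w'(0)=1$, and it is maximized at $1/\tau$. Here $1/0=\infty$. Hence $\psi(x)=w\{\min(x,1/\tau)\}$ is nondecreasing, concave, differentiable and 1-Lipschitz. Also, $D^2\psi(1)=g_1(D)$. By (S.5),

$$
\sum_j\lambda_jw(\lambda_j)\le\psi(1)\operatorname{tr}\Lambda+H\eta .
$$

Lemma S1 and the concavity of $\phi$ give

$$
E\operatorname{tr}\Lambda=\frac Hn\sum_iE\|P\pi_i\|^2\le\phi\Big(\frac Hn\sum_iE\max_h\pi_{ih}\Big)\le\phi(\gamma_n).
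$$

The last step holds because the weak intruder has at least the information $\mathcal F$. Therefore $\limsup J_n(D)\le\phi(\gamma)g_1(D)$, and Lemma S3 completes the proof. ∎

### S6. PROOF OF THEOREM 5

Put $\omega=e^\varepsilon-1$. Call a respondent *pinned* if its label was revealed in forming $\mathcal F$. For an unpinned $i$, sum the privacy inequality over the unrevealed labels other than $c_i$. This gives $\max_h\pi_{ih}\le e^\varepsilon\min_h\pi_{ih}$ almost surely. Define

$$
a_i=1-H\min_h\pi_{ih},\qquad r_{ih}=H\pi_{ih}-(1-a_i).
$$

For a pinned $i$, set $a_i=0$ and $r_i=0$. In both cases,

$$
0\le a_i\le1,\qquad 0\le r_{ih}\le\omega(1-a_i),\qquad H^{-1}\sum_hr_{ih}=a_i. \tag{S.6}
$$

Write $\langle r,r'\rangle=H^{-1}\sum_hr_hr_h'$ and $\bar a=n^{-1}\sum_ia_i$. Below, $\Delta$ denotes a quantity, possibly different at each occurrence, that is bounded by a constant times $\eta+s_n/n$. In particular, $E|\Delta|\to0$.

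At most $s_n$ respondents are pinned, so the definition of $\eta$ gives

$$
n^{-1}\sum_ir_{ih}\le\bar a+\eta+s_n/n\quad\text{for every }h. \tag{S.7}
$$

Let $R=(nH)^{-1}\sum_ir_ir_i^{\mathsf T}$. Then $\Lambda-PRP$ is nonnegative definite with trace at most $Hs_n/n$. The vectors $r_i$ and the columns of $R$ have nonnegative entries. Lemma S1, (S.5) and $\|PRP\|_F\le\|PR\|_F$ therefore give

$$
\operatorname{tr}\Lambda\le(1-1/b)\operatorname{tr}R+\Delta,\qquad
\operatorname{tr}\Lambda^2\le(1-1/b)\|R\|_F^2+\Delta. \tag{S.8}
$$

Put $k_i=\{a_i(1-a_i)\}^{1/2}$. By (S.6), $\langle r_i,r_j\rangle$ is at most $\omega(1-a_i)a_j$ and at most $\omega(1-a_j)a_i$. It is thus at most their geometric mean $\omega k_ik_j$. Consequently,

$$
\operatorname{tr}R\le\omega n^{-1}\sum_ia_i(1-a_i)\le\omega\bar a(1-\bar a).
$$

The Cauchy–Schwarz inequality and (S.7) give

$$
\begin{aligned}
\|R\|_F^2&=n^{-2}\sum_{i,j}\langle r_i,r_j\rangle^2\le\omega n^{-2}\sum_{i,j}k_ik_j\langle r_i,r_j\rangle=\frac\omega H\sum_h\Big(\frac1n\sum_ik_ir_{ih}\Big)^2\\
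&\le\frac\omega H\sum_h\Big(\frac1n\sum_ir_{ih}\Big)\Big(\frac1n\sum_ik_i^2r_{ih}\Big)\le\omega\bar a\cdot\frac1n\sum_ia_i^2(1-a_i)+\Delta .
\end{aligned}
$$

The function equal to $a/4$ on $[0,1/2]$ and to $a^2(1-a)$ on $[1/2,1]$ is concave and majorizes $a^2(1-a)$. Put

$$
a_*=\max(\bar a,1/2),\qquad T_0=(1-1/b)\,\omega\,a_*(1-a_*).
$$

Jensen's inequality for this majorant, together with (S.8), gives

$$
\operatorname{tr}\Lambda\le T_0+\Delta,\qquad\operatorname{tr}\Lambda^2\le T_0a_*^2+\Delta. \tag{S.9}
$$

Let $x=a_*^2$. By the concavity of $\psi$,

$$
w(\lambda)\le\psi(\lambda)\le\{\psi(x)-x\psi'(x)\}+\psi'(x)\lambda .
$$

Both coefficients on the right lie in $[0,1]$. Multiply by $\lambda$, sum over the eigenvalues and use (S.9) to obtain

$$
\sum_j\lambda_jw(\lambda_j)\le T_0\,\psi(a_*^2)+\Delta .
$$

Thus $\limsup J_n(D)\le(1-1/b)\,\omega\,g_2(D)$, and Lemma S3 proves the bound.

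Now suppose that $\tau\le4$. If $a^2>1/\tau$, replace $a$ by $\tau^{-1/2}\ge1/2$. This increases $a(1-a)$ and leaves $\psi(a^2)$ unchanged. The maximum defining $g_2$ is therefore attained where $\psi(a^2)=w(a^2)$. Since $w\le\psi$ everywhere, (6) follows.

Finally, in Example 3 with $K=Gb$, we have $f=(1-1/b)K$, $K=\omega(1-a)/a$ and $\lambda=a^2$. The estimator is regular by Theorem 1, and the limit (4) equals

$$
(1-1/b)\,\omega\,D^2\,\frac{a^3(1-a)}{(1+\tau a^2)^2}.
$$

At $a=a_D$, this is the stated bound. ∎

### S7. PROOF OF COROLLARY 1

Truncating $\log(nv)$ to $[\log D_1,\log D_2]$ cannot increase the loss, and it makes the loss bounded. Give $\log D$ the cosine-squared prior on this interval. The Fisher information of this prior is $4\pi^2/\log^2(D_2/D_1)$.

The choice of $\mathcal F$ does not depend on $\tau$. By Theorem 3 and dominated convergence, the average risks under (1) and under (5) differ by $o(1)$.

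The van Trees inequality (Gill and Levit 1995) bounds the average squared error from below by the reciprocal of the sum of the prior information and the average Fisher information. In model (5), the latter is the prior mean of $J_n(D)/2$. The functions $J_n$ are uniformly bounded on $[D_1,D_2]$ by (S.5). By Sections S5 and S6 and Fatou's lemma, the upper limit of this prior mean is at most $\bar\nu/2$. The maximum risk is at least the average risk, which proves the corollary. ∎
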